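\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Dfi}{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vP}{\vec{\Phi}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vu}{\vec{u}}
\newcommand{\ve}{\vec{e}}
\newcommand{\vn}{\vec{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\TS}{\mathcal{T}_\Sigma}
\newcommand{\ES}{\mathcal{E}_\Sigma}
\newcommand{\FS}{\mathcal{F}_\Sigma}
\def\al{\alpha}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\p{\partial}
\def\zb{\bar z}

\begin{document}
\title{Weak immersions constrained in the Teichm\"uller space: existence and a priori bound of the Lagrange multiplier.}
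\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: {\it We establish the Lagrange multiplier rule for possibly branched weak immersions whose conformal class is confined to a $C^2$ sub-manifold of the Teichm\"uller space. No assumption is made on the genus, on the conformal class or on the rank of the constraint, and the target is any riemannian manifold of dimension at least three. For the Willmore energy $W$ in ${\R}^m$ the multiplier can be chosen so that $\min(1,\mathrm{inj})^2\,|q|\le C\,(W^2+\mathrm{Morse\ index})$, where $C$ depends only on the genus and on $m$. This estimate holds at isothermic surfaces and is uniform under bubbling and under degeneration of the conformal class. The same construction shows, without any energy threshold, that the infimum of $W$ in a conformal class is a locally Lipschitz function of the class. For branched immersions it is globally Lipschitz with respect to a natural Finsler metric.}

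\medskip

\noindent{\bf Math. Class. 49Q10, 53A30, 32G15, 58E30}

\section{Introduction}

This work is concerned with the holomorphic quadratic form $q$ which appears as a Lagrange multiplier when an energy of surfaces is varied under a constraint on the conformal class. We show that $q$ always exists and, for the Willmore energy, we estimate its size.

The difficulty in both questions is that the map $\tau$ sending an immersion to its Teichm\"uller class is not a submersion. Its singular points are the {\it global isothermic} immersions. Away from them the multiplier rule was obtained by Bohle, Peters and Pinkall \cite{BPP} for smooth immersions and by Rivi\`ere \cite{Ri3} for weak ones. The main result of \cite{Ri} (theorem 2 there) covers isothermic weak immersions into ${\R}^m$ and sub-manifolds of the Teichm\"uller space, provided that the genus is at most 2 or that the class is not hyper-elliptic.\\

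Throughout the paper $\Sigma$ is a closed connected oriented surface of genus $g\ge1$, $\TS$ is its Teichm\"uller space and $n:=\dim_{\R}\TS$. A complex structure on $\Sigma$ is represented by the compatible metric $h$ which has curvature $-1$ if $g\ge2$, and is flat of area $1$ if $g=1$. The cotangent space to $\TS$ is identified with the space $Q$ of holomorphic quadratic forms, and $\langle\cdot,\cdot\rangle$ is the real duality pairing.

We use the spaces of \cite{Ri}. A map $\vP:\Sigma\to{\R}^m$, $m\ge3$, is a {\it weak branched immersion}, written $\vP\in\FS$, if after a bi-lipschitz change of parametrization it is Lipschitz and satisfies
\[
g_{\vP}:=\vP^\ast g_{{\R}^m}=e^{2\al}h\ ,\qquad {\mathbb I}(\vP):=\int_\Sigma|d\vn|^2_{g_{\vP}}\,dvol_{g_{\vP}}<+\infty\ ,
\]
where $\vn$ is the Gauss map and $\al$ is locally bounded outside a finite set. We always work in such a conformal parametrization. The {\it weak immersions}, $\vP\in\ES$, are those for which $\al$ is bounded. The Willmore energy is $W(\vP)=\int_\Sigma|\vec H|^2\,dvol_{g_{\vP}}$. We denote by $V_{\vP}$ the space of smooth maps $\Sigma\to{\R}^m$ which are constant near each branch point of $\vP$.

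The existence of the multiplier requires much less than $\vP\in\FS$.

\begin{Dfi}\label{df-1}
Let $M^m\subset{\R}^\ell$ be a smooth sub-manifold, with nearest point projection $\pi_M$. Let $\vP:(\Sigma,h)\to M^m$ be Lipschitz and weakly conformal, with $d\vP\neq0$ almost everywhere, and assume that $|d\vP|_h$ is essentially bounded away from zero on some non empty open set $U$. A space of variations is a vector space $V\supset C_c^\infty(U,{\R}^\ell)$ of Lipschitz maps $\vw:\Sigma\to{\R}^\ell$, each satisfying $|d\vw|\le C_{\vw}\,|d\vP|$ almost everywhere. We put
\[
\vP_{\vw}:=\pi_M(\vP+\vw)\ ,\qquad \cL\vw:=\frac{d}{dt}\,\tau(\vP_{t\vw})\Big|_{t=0}\ .
\]
An energy is a function $E$ such that $\vw\mapsto E(\vP_{\vw})$ is differentiable at $0$ on each finite dimensional subspace of $V$. Its differential is a linear form $dE$ on $V$.

Let $N\subset\TS$ contain $\tau(\vP)$. We say that $\vP$ is critical for $E$ within $N$ if $dE(\vw'(0))=0$ for every $C^1$ path $\vw(t)$, $|t|<t_0$, in a finite dimensional subspace of $V$ such that $\vw(0)=0$ and $\tau(\vP_{\vw(t)})\in N$ for all $t$.\hfill$\Box$
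\end{Dfi}

For $\vP\in\FS$ we take $M^m={\R}^m$ and $V=V_{\vP}$, so that $\vP_{\vw}=\vP+\vw$. A critical point in the sense of \cite{Ri} is then critical in the sense above.

\begin{Th}\label{th-1}
In the setting of definition~\ref{df-1}, let $m\ge3$ and let $N$ be a $C^2$ sub-manifold of $\TS$ through $\tau_0=\tau(\vP)$. Then $\vP$ is critical for $E$ within $N$ if and only if there is a holomorphic quadratic form $q$ on $(\Sigma,h)$ such that
\be\label{I.1}
dE(\vw)=\langle q,\cL\vw\rangle\quad\forall\,\vw\in V\qquad\mbox{and}\qquad\langle q,\xi\rangle=0\quad\forall\,\xi\in T_{\tau_0}N\ .
\ee
\hfill$\Box$
\end{Th}

The statement is false for $m=2$, and it is false for $N$ of class $C^{1,1}$, even for the Willmore energy (subsection~\ref{ss-opt}). If $\vP$ is critical within an arbitrary set $N$, it is critical within $\{\tau_0\}$, so the first identity in (\ref{I.1}) still holds for some $q$.

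For $\vP\in\FS$ this identity gives the constrained Euler Lagrange equations of \cite{Ri}, see (\ref{II.4}) below. Hence theorem 2 of \cite{Ri} holds in every conformal class. So does theorem 3 of \cite{Ri}, the analyticity of the critical points in $\ES$ of the Willmore and frame energies, since it is deduced there from the equations alone.

Theorem~\ref{th-1} follows from a lifting property of $\tau$.

\begin{Th}\label{th-2}
In the setting of definition~\ref{df-1}, let $m\ge3$, let $\vw\in V$, and let $\gamma$ be a $C^2$ curve in $\TS$ with $\gamma(0)=\tau(\vP)$ and $\gamma'(0)=\cL\vw$. There are two $C^1$ paths $\vw_\pm(t)$, defined near $t=0$ and contained in a finite dimensional subspace of $V$, such that
\[
\vw_\pm(0)=0\ ,\qquad \vw_+'(0)+\vw_-'(0)=2\,\vw\ ,\qquad\tau(\vP_{\vw_\pm(t)})=\gamma(t)\ ,
\]
and $\vw_\pm(t)-t\vw\in C_c^\infty(U,{\R}^\ell)$. They are smooth if $\gamma$ is smooth.\hfill$\Box$
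\end{Th}

The idea of correcting the conformal class by its second variation is due to Kuwert and Sch\"atzle \cite{KS}, see also \cite{Sch}. Ogilvie and Schmidt \cite{OS} recently carried it over to the Willmore energy of branched maps into ${\R}^3$ and ${\R}^4$. These works treat the case where $N$ is a point, and they make no hyper-ellipticity assumption. Their second order arguments, like the one in \cite{Ri}, apply when the range of $\cL$ has codimension one. For a branched covering of a round sphere, however, $\cL$ vanishes on all the variations supported away from the branch points. Our proof makes no use of the rank of $\cL$. We borrow from \cite{Ri} the concentrated anisotropic normal variations and the decomposition of a direction into two isotropic ones. The use of regular zeros of a Hessian is classical in the theory of abnormal extremals \cite{Ar}.\\

We come to the main result, which is a quantitative form of theorem~\ref{th-1}. Let $\mathrm{inj}_h$ be the injectivity radius and define
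\[
\rho(x):=\min\{1,\mathrm{inj}_h(x)\}\ ,\qquad\|q\|_\ast:=\max_{x\in\Sigma}\ \rho(x)^2\,|q|_h(x)\ .
\]
If $\vP\in\FS$ is critical for $W$ within $N$, its {\it Morse index} $\mathrm{Ind}_N(\vP)$ is the supremum of the integers $k\ge0$ with the following property: there are $c>0$ and a smooth map $s\mapsto\vw(s)$, from a neighborhood of $0\in{\R}^k$ into a finite dimensional subspace of $V_{\vP}$, such that
\[
\vw(0)=0\ ,\qquad\tau(\vP+\vw(s))\in N\ ,\qquad W(\vP+\vw(s))\le W(\vP)-c\,|s|^2\ .
\]
Only deformations which satisfy the constraint exactly are counted. In particular local minimizers have index zero, whether they are isothermic or not.

\begin{Th}\label{th-3}
There is a constant $C=C(g,m)$ with the following property. Let $N$ be a smooth sub-manifold of $\TS$, possibly a point, and let $\vP\in\FS$ be critical for $W$ within $N$. Then (\ref{I.1}) holds for $E=W$ with a holomorphic quadratic form $q$ satisfying
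\be\label{I.2}
\|q\|_\ast\le C\,\left[W(\vP)^2+\mathrm{Ind}_N(\vP)\right]\ .
\ee
\hfill$\Box$
\end{Th}

If $\cL$ is onto, $q$ is unique. Otherwise the multipliers may form an unbounded affine space, and only some of them can satisfy (\ref{I.2}). We do not know whether the exponent of $W$ and the weight $\rho^2$ are optimal.

The multiplier is formally the derivative of the critical value with respect to the conformal class, and our last theorem is the corresponding integrated statement. Let $|\cdot|_\ast$ be the norm on the tangent spaces of $\TS$ dual to $\|\cdot\|_\ast$. Since $h$ and $Q$ depend continuously on the class, it is a continuous Finsler metric. We call $d_\ast$ the associated distance. Let $\cC$ be either $\FS$, or $\ES$, or the set of smooth immersions into ${\R}^m$, and put
\[
\beta(\tau):=\inf\{W(\vP)\ ;\ \vP\in\cC\ ,\ \tau(\vP)=\tau\}\ .
\]
This number is finite, because every closed Riemann surface embeds conformally in ${\R}^3$ \cite{Ga}. We do not assume that it is attained.

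\begin{Th}\label{th-4}
The function $\beta$ is locally Lipschitz on the whole of $\TS$. More precisely there is $C=C(g,m)$ such that
\be\label{I.3}
\left|\frac1{\beta(\tau_1)}-\frac1{\beta(\tau_2)}\right|\le C\ d_\ast(\tau_1,\tau_2)\qquad\forall\,\tau_1,\tau_2\in\TS\ .
\ee
For $\cC=\FS$ one has $|\beta(\tau_1)-\beta(\tau_2)|\le C\,d_\ast(\tau_1,\tau_2)$ as well.\hfill$\Box$
\end{Th}

In general $\beta$ is not differentiable (subsection~\ref{ss-opt}). For minimizers, theorem~\ref{th-4} allows us to drop every assumption on $N$. Recall that the contingent cone of $N$ at $\tau_0$ is the set of limits, in a chart, of $(\tau_j-\tau_0)/t_j$ with $\tau_j\in N$ and $t_j\downarrow0$.

\begin{Co}\label{co-1}
Let $N$ be any subset of $\TS$ and let $\vP$ minimize $W$ among the elements of $\cC$ whose class lies in $N$. Let ${\mathcal K}\ni0$ be a convex cone contained in the contingent cone of $N$ at $\tau(\vP)$. Then there is $q\in Q$ such that
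\[
dW=\langle q,\cL\,\cdot\,\rangle\ \mbox{ on }V_{\vP}\ ,\qquad\langle q,\cdot\,\rangle\ge0\ \mbox{ on }{\mathcal K}\ ,\qquad\|q\|_\ast\le C(g,m)\,W(\vP)^2\ .
\]
For $\cC=\FS$ this gives the universal bound $|q|_h\le C(g,m)\,\rho^{-2}$ on $\Sigma$.\hfill$\Box$
\end{Co}

The function $\beta$ was introduced in \cite{KS}, where its semicontinuity is established and where finer properties are derived from the existence and compactness of minimizers below an energy threshold which is at most $8\pi$. For constraints involving the area and the total mean curvature, bounds on the scalar multiplier and the Lipschitz continuity of the infimum were obtained by compactness in \cite{SW}. We know of no earlier bound for $q$, or for the slope of $\beta$, which is valid at every energy level or is uniform on the moduli space. The proofs below use no compactness theorem for immersions.

\section{Notations and preliminary results.}

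The letter $C$ denotes constants which depend at most on $g$ and $m$. In a complex chart $z=x_1+ix_2$ we write $h=e^{2\sigma}|dz|^2$, $g_{\vP}=e^{2\la}|dz|^2$, $q=f\,dz^2$, $|q|_h=e^{-2\sigma}|f|$ and $dx^2=dx_1\,dx_2$. We put $\tau_0=\tau(\vP)$ and $Y:=T_{\tau_0}\TS$. The scalar product of ${\R}^\ell$ is extended to ${\C}^\ell$ as a complex bilinear form.

\subsection{Standard charts.}

A {\it standard chart} centered at $x$ is a biholomorphism $z$ from the geodesic ball of center $x$ and radius $\rho(x)/2$ onto the unit disc $D^2$, with $z(x)=0$. If $g=1$ then $e^\sigma=\rho/2$. If $g\ge2$ then $e^\sigma=2r/(1-r^2|z|^2)$ with $r=\tanh(\rho(x)/4)$. The function $\rho$ is 1-Lipschitz. Hence, $K_h\in\{0,-1\}$ being the curvature of $h$, we have on $D^2$
\be\label{II.1}
C^{-1}\rho(x)\le e^\sigma\le C\rho(x)\ ,\qquad|\nabla\sigma|^2\le C\,|K_h|\,e^{2\sigma}\ ,\qquad|f|\le C\,\|q\|_\ast\ .
\ee
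By the Cauchy estimates, $|f'|\le C\|q\|_\ast$ for $|z|\le3/4$. To a standard chart $z$ we associate the vector $y_z\in Y$ defined by $\langle q,y_z\rangle=\Re f(0)$. Rotating the chart multiplies $f(0)$ by an arbitrary unit complex number.

\begin{Lma}\label{lm-basis}
There are $n$ standard charts whose vectors $y_1,\dots,y_n$ form a basis of $Y$ satisfying $C^{-1}\sum_a|c_a|\le|\sum_ac_ay_a|_\ast\le C\sum_a|c_a|$ for all $c\in{\R}^n$.
\end{Lma}

\noindent{\bf Proof of lemma~\ref{lm-basis}.} A unit tangent vector $\xi$ at $x$ defines the complex linear form $q\mapsto\rho(x)^2q(\xi,\xi)$ on $Q$, of modulus $\rho(x)^2|q|_h(x)$. These forms make up a compact set which spans the complex dual of $Q$. Choose $n/2$ of them whose determinant has maximal modulus, and call $x^1,\dots,x^{n/2}$ their base points. By Cramer's rule any other one is a combination of these with coefficients of modulus at most $1$. Thus $\|q\|_\ast\le\sum_j\rho(x^j)^2|q|_h(x^j)$. At each $x^j$ take two standard charts which differ by a rotation of angle $\pi/4$. By (\ref{II.1}) the norm $\|q\|_\ast$ is comparable to $\max_a|\langle q,y_a\rangle|$, and the lemma follows by duality.\hfill$\Box$

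\subsection{The second derivative of the projection onto $\TS$.}

We identify a neighborhood of $\tau_0$ with a neighborhood of $0$ in $Y$ by any holomorphic chart whose differential at $\tau_0$ is the identity. The constants $C$ will not depend on this chart. For a Beltrami coefficient $\mu$ on $(\Sigma,h)$ of small $L^\infty$ norm, let $\cP(\mu)\in Y$ be the class of the conformal structure $|dz+\mu\,d\zb|^2$. We use three classical facts (see \cite{AB}, \cite{Na}).
\begin{itemize}
\item[i)] $\cP$ is holomorphic on a ball of $L^\infty$, and $\langle q,d\cP_0(\mu)\rangle=\Re\int_\Sigma f\mu\,dx^2$. This fixes the normalization of the pairing.
\item[ii)] $\cP$ is invariant under pull back by diffeomorphisms isotopic to the identity.
\item[iii)] If $\mu_j\to\mu$ almost everywhere and the norms $\|\mu_j\|_\infty$ are uniformly small, then $\cP(\mu_j)\to\cP(\mu)$.
\end{itemize}

\begin{Prop}\label{pr-hess}
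Let $\mu\in L^\infty$ be supported in the disc $\{|z|\le1/2\}$ of a standard chart, and assume that
\be\label{II.2}
\Re\int f\mu\,dx^2=\Re\int f'\mu\,dx^2=0\qquad\forall\,q=f\,dz^2\in Q\ .
\ee
Then $|d^2\cP_0(\mu,\mu)|_\ast\le C\int_{D^2}|\mu|^2\,dx^2$.\hfill$\Box$
\end{Prop}

\noindent{\bf Proof of proposition~\ref{pr-hess}.} Since $Q$ is a complex vector space, the integrals in (\ref{II.2}) vanish themselves. Assume first that $\mu$ is smooth, with support in $\{|z|<3/4\}$.

Let $\nu$ be a small smooth Beltrami coefficient and $X\p_z$ a smooth vector field on $\Sigma$. The pull back of $\nu$ by a diffeomorphism $\psi$ is $(\psi_{\zb}+(\nu\circ\psi)\,\bar\psi_{\zb})/(\psi_z+(\nu\circ\psi)\,\bar\psi_z)$. Differentiating ii) along the flow of $X\p_z+\bar X\p_{\zb}$ gives
\[
d\cP_\nu\left([X_{\zb}+X\nu_z-\nu X_z]+[\bar X\nu_{\zb}+\nu\,\p_{\zb}\bar X-\nu^2\,\p_z\bar X]\right)=0\ .
\]
We write the same identity for $iX$. As $d\cP_\nu$ is complex linear, it annihilates each of the two brackets. Taking $\nu=t\mu$ in the first one and differentiating at $t=0$, we get
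\[
d^2\cP_0(\mu,X_{\zb})=-\,d\cP_0(X\mu_z-\mu X_z)\ .
\]
By (\ref{II.2}) and Serre duality we can choose $X$ such that $X_{\zb}=\mu$ on $\Sigma$. Let $X_0$ be the average of $X$ on $D^2$. An integration by parts and the condition $\int f'\mu=0$ give
\be\label{II.2a}
\langle q,d^2\cP_0(\mu,\mu)\rangle=\Re\int_{D^2}\mu\,\left[2f\,X_z+f'\,(X-X_0)\right]dx^2\ .
\ee
Since $4\sigma_{z\zb}=-K_he^{2\sigma}$, two integrations by parts on $\Sigma$ yield the Bochner identity
\[
\int_\Sigma|X_z+2\sigma_zX|^2\,dvol_h+\frac{|K_h|}2\int_\Sigma e^{2\sigma}|X|^2\,dvol_h=\int_\Sigma|X_{\zb}|^2\,dvol_h\ ,
\]
whose three integrands do not depend on the chart. With (\ref{II.1}) it implies $\int_{D^2}|\nabla X|^2dx^2\le C\int_{D^2}|\mu|^2dx^2$. The estimate now follows from (\ref{II.2a}), the bounds on $f$ and $f'$, and the Poincar\'e inequality.

In general let $\mu_j$ be mollifications of $\mu$. The left-hand sides of (\ref{II.2}) define a linear map $\Lambda$ with values in $Y\times Y$, and $\Lambda\mu_j\to0$. Fix a linear right inverse $R$ of the restriction of $\Lambda$ to $C_c^\infty(\{|z|<3/4\})$, defined on the range of this restriction. Then $\tilde\mu_j:=\mu_j-R\Lambda\mu_j$ is smooth, satisfies (\ref{II.2}), and converges boundedly almost everywhere to $\mu$. By iii), $\cP(t\tilde\mu_j)\to\cP(t\mu)$ boundedly for small $t\in{\C}$. The Cauchy formula gives $d^2\cP_0(\tilde\mu_j,\tilde\mu_j)\to d^2\cP_0(\mu,\mu)$, and the estimate passes to the limit.\hfill$\Box$

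\subsection{The first and second derivatives of the class of $\vP_{\vw}$.}

We are in the setting of definition~\ref{df-1}. The conformal structure induced by $\vP_{\vw}$ has the Beltrami coefficient
\[
\mu(\vw)=\frac{2A}{B+\sqrt{B^2-4|A|^2}}\ ,\qquad A=\p_{\zb}\vP_{\vw}\cdot\p_{\zb}\vP_{\vw}\ ,\quad B=\frac12|\nabla\vP_{\vw}|^2\ .
\]
This expression is homogeneous of degree zero in $\nabla\vP_{\vw}$. It is therefore a fixed smooth function of the bounded quantities $\vP+\vw$ and $e^{-\la}\nabla(\vP+\vw)$. Hence, on each finite dimensional subspace of $V$, the map $\vw\mapsto\mu(\vw)\in L^\infty$ is smooth near $0$, and so is $T(\vw):=\tau(\vP_{\vw})=\cP(\mu(\vw))$. The linear and quadratic terms of the Taylor expansion of $\mu$ are
\be\label{II.3}
\begin{aligned}
\mu_1(\vw)&=2e^{-2\la}\,\vP_{\zb}\cdot\vw_{\zb}+O(|\vw|)\ ,\\
\mu_2(\vw)&=e^{-2\la}\,(P\vw_{\zb})\cdot(P\vw_{\zb})-2e^{-4\la}(\vP_{\zb}\cdot\vw_{\zb})(\nabla\vP\cdot\nabla\vw)\\
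&\qquad+O(|\vw|^2+e^{-\la}|\vw||\nabla\vw|)\ ,
\end{aligned}
\ee
where $P$ is the orthogonal projection onto $T_{\vP}M^m$. The terms $O(\cdot)$ come from the higher derivatives of $\pi_M$ and are absent if $M^m={\R}^m$. We obtain $T(\vw)=\cL\vw+\cB(\vw,\vw)$ up to terms of third order, where $\cB:V\times V\to Y$ is symmetric bilinear and
\[
\cL\vw=d\cP_0(\mu_1(\vw))\ ,\qquad\cB(\vw,\vw)=d\cP_0(\mu_2(\vw))+\tfrac12\,d^2\cP_0(\mu_1(\vw),\mu_1(\vw))\ .
\]
For $\vP\in\FS$ one has $\p_{\zb}(e^{-2\la}\vP_{\zb})=e^{-2\la}\pi_{\vn}(\vP_{\zb\zb})$ away from the branch points, $\pi_{\vn}$ being the normal projection. For $\vw$ supported away from these points this gives
\be\label{II.4}
\langle q,\cL\vw\rangle=-\int_\Sigma\Re\left[e^{-4\la}\,\bar f\ 2\,\pi_{\vn}(\vP_{zz})\right]\cdot\vw\ dvol_{g_{\vP}}\ .
\ee
The bracket is the pointwise Weil Petersson product of $q$ with the Weingarten form. After multiplication of $q$ by a complex constant, this is the right-hand side of the equations in \cite{Ri}.

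\begin{Lma}\label{lm-span}
Let $z$ be a standard chart, fix a sign $\pm$, and let $\ve_1,\dots,\ve_J\in V\setminus\{0\}$ have disjoint supports in $\{|z|\le1/2\}$. Assume that for each $i$
\be\label{II.5}
\int_{D^2}|\mu_1(\ve_i)|^2\,dx^2\le\delta\qquad\mbox{and}\qquad|d\cP_0(\mu_2(\ve_i))\mp y_z|_\ast\le\delta\ .
\ee
Equip their span with the euclidean norm $|\cdot|$ for which they are orthonormal. Then this span has a subspace of dimension at least $J-2n$, contained in $\mathrm{Ker}\,\cL$, on which
\[
\big|\,\cB(\ve,\ve)\mp|\ve|^2\,y_z\big|_\ast\le C\,\delta\,|\ve|^2\ .
\]
\end{Lma}

\noindent{\bf Proof of lemma~\ref{lm-span}.} We impose on $\ve=\sum c_i\ve_i$ the $2n$ linear conditions (\ref{II.2}) for $\mu=\mu_1(\ve)$. The first $n$ of them say that $\cL\ve=0$. As the supports are disjoint, $\mu_2(\ve)=\sum c_i^2\mu_2(\ve_i)$ and $\int|\mu_1(\ve)|^2\le\delta|\ve|^2$. We conclude by proposition~\ref{pr-hess}.\hfill$\Box$

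\medskip

We fix two real functions $\phi^\pm\in C_c^\infty(D^2)$ such that
\[
\int_{D^2}(\p_{\zb}\phi^\pm)^2\,dx^2=\pm1\ .
\]
As in \cite{Ri}, one can take multiples of $\chi(2x_1)\chi(x_2)$ and of $\chi(x_1)\chi(2x_2)$, where $\chi\ne0$ is smooth with small support. The variations to which lemma~\ref{lm-span} will be applied have the form
\be\label{II.6}
\ve_i(z)=e^{\la_i}\ \phi^\pm\Big(\frac{z-z_i}{\ep}\Big)\ \vec\nu_i\ ,\qquad\la_i\in{\R}\ ,\quad|\vec\nu_i|=1\ .
\ee

\begin{Prop}\label{pr-qual}
Let $m\ge3$, $\vw\in V$ and $y\in Y$. Put
\[
V_0:=\{\vu\in C_c^\infty(U,{\R}^\ell)\ ;\ \cL\vu=0\ ,\ \cB(\vw,\vu)=0\}\ .
\]
There are $\vu\in V_0$ and a linear map $S:Y\to V_0$ such that $\cB(\vu,\vu)=y$ and $\cB(\vu,S\zeta)=\zeta$ for all $\zeta\in Y$.\hfill$\Box$
\end{Prop}

\noindent{\bf Proof of proposition~\ref{pr-qual}.} A holomorphic quadratic form vanishing on $U$ is zero. Hence there are $n$ standard charts centered in $U$ whose vectors $y_1,\dots,y_n$ form a basis of $Y$. Fix one of them, a sign, and $\delta>0$. Let $r<1/2$ be so small that $\{|z|\le r\}\subset U$.

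Choose $J=3n^2+3n$ distinct Lebesgue points $z_i$ of $\nabla\vP$ in $\{|z|<r\}$ at which $\nabla\vP$ is conformal, non zero and tangent to $M^m$. Since $m\ge3$, there is a unit vector $\vec\nu_i\in T_{\vP(z_i)}M^m$ orthogonal to $\nabla\vP(z_i)$. Define $\ve_i$ by (\ref{II.6}) with $\la_i=\la(z_i)$. We rescale the disc $B_\ep(z_i)$ to $D^2$ and let $\ep\to0$. Then $\nabla\vP$, $e^{-\la}$ and $P$ converge boundedly in measure to their values at $z_i$, and the terms $O(\cdot)$ in (\ref{II.3}) do not contribute to the limits below. Therefore
\[
\int|\mu_1(\ve_i)|^2\,dx^2\to0\ ,\qquad\int f\,\mu_2(\ve_i)\,dx^2\to\pm f(z_i)\ .
\]
As $|f(z_i)-f(0)|\le Cr\|q\|_\ast$, condition (\ref{II.5}) holds if we take first $r$ and then $\ep$ small. We intersect the subspace given by lemma~\ref{lm-span} with the kernel of $\cB(\vw,\cdot)$, which leaves a subspace of $V_0$ of dimension at least $3n^2$. For $\delta$ small, the $2n$ subspaces obtained in this way satisfy the assumptions of lemma~\ref{lm-A1} with $k=1$ and the zero seminorm. That lemma provides $\vu$ and $S$.\hfill$\Box$

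\subsection{Uniform estimates for weak branched immersions.}

Let now $\vP\in\FS$, with branch points $b_j$ of multiplicities $\theta_j\ge2$. The following facts are known, see \cite{MS}, \cite{He}, \cite{KL}, \cite{Ri3}.
\begin{itemize}
\item[a)] Away from the $b_j$, $\vP$ is locally in $W^{2,2}$ and $\la$ is locally in $W^{1,2}\cap C^0$. If $K$ is the Gauss curvature of $\vP$, then in the sense of distributions
\[
-\Delta\la=K\,e^{2\la}-2\pi\sum_j(\theta_j-1)\,\delta_{b_j}\ .
\]
Moreover $W(\vP)=\frac14{\mathbb I}(\vP)+\pi(2-2g)+\pi\sum_j(\theta_j-1)$ and $W(\vP)\ge4\pi$.
\item[b)] There is $\eta_0(m)>0$ such that, on any disc without branch point on which $\int|\nabla\vn|^2dx^2\le\eta_0$, the function $\la$ is the sum of a harmonic function and of a function $\la^0$ with $\|\la^0\|_{L^\infty}+\|\nabla\la^0\|_{L^2}\le C\int|\nabla\vn|^2dx^2$.
\end{itemize}
By a), ${\mathbb I}(\vP)$ and $\sum(\theta_j-1)$ are at most $C\,W(\vP)$. Since $2|K|\le|d\vn|^2_{g_{\vP}}$, the Laplacian of $\al=\la-\sigma$ is a measure on $\Sigma$ of total mass at most $C\,W(\vP)$. Lemma~\ref{lm-A2} and (\ref{II.1}) then give, in every standard chart,
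\be\label{II.7}
\int_{D^2}|\nabla\la|\,dx^2\le C\,W(\vP)\ .
\ee

Let $\vec{\mathbb I}$ be the second fundamental form of $\vP$. We introduce on $V_{\vP}$ the seminorm
\[
\|\vu\|^2_{\vP}:=\|d\vu\|^2_{L^\infty}+\int_\Sigma\left[|\mathrm{Hess}\,\vu|^2+|\vec{\mathbb I}|^2\,|d\vu|^2\right]dvol_{g_{\vP}}\ ,
\]
where the Hessian and the norms are those of $g_{\vP}$. If $\|\vu\|_{\vP}\le1/2$, the metric of $\vP+\vu$ is comparable to $g_{\vP}$ and is equal to it near the branch points. Thus $\vP+\vu$ belongs to each of the three classes $\cC$ to which $\vP$ belongs.

\begin{Lma}\label{lm-W}
For $\vu\in V_{\vP}$ one has $|dW(\vu)|\le C\,W(\vP)^{1/2}\,\|\vu\|_{\vP}$. If $\|\vu\|_{\vP}\le1/2$, then
\[
|W(\vP+\vu)-W(\vP)-dW(\vu)|\le C\,\|\vu\|^2_{\vP}\ .
\]
\end{Lma}

\noindent{\bf Proof of lemma~\ref{lm-W}.} The second fundamental form of $\vP+t\vu$ is the normal part of its Hessian for any connection, for instance that of $g_{\vP}$. In an orthonormal frame for $g_{\vP}$ we thus have
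\[
W(\vP+t\vu)=\int_\Sigma{\mathfrak a}(d\vP+t\,d\vu)\big[\vec{\mathbb I}+t\,\mathrm{Hess}\,\vu\big]\ dvol_{g_{\vP}}\ ,
\]
where ${\mathfrak a}(p)[\cdot]$ is a quadratic form depending smoothly on the injective $m\times2$ matrix $p$. At $t=0$ the derivative of the integrand is bounded by $C|\vec{\mathbb I}|(|\vec{\mathbb I}||d\vu|+|\mathrm{Hess}\,\vu|)$. If $|d\vu|\le1/2$ and $|t|\le1$, the singular values of $d\vP+t\,d\vu$ lie in $[1/2,3/2]$, and the second derivative of the integrand is bounded by $C(|\vec{\mathbb I}|^2|d\vu|^2+|\mathrm{Hess}\,\vu|^2)$.\hfill$\Box$

\medskip

The next proposition is the main step towards theorems~\ref{th-3} and~\ref{th-4}. It produces a $k$-dimensional space of variations, all of which move the conformal class at second order in one prescribed direction, at a controlled cost.

\begin{Prop}\label{pr-quant}
Let $\vP\in\FS$, $k\ge1$ and $y\in Y$ with $|y|_\ast\le1$. There are $\vu_1,\dots,\vu_k\in V_{\vP}\cap\mathrm{Ker}\,\cL$ and linear maps $S_1,\dots,S_k:Y\to V_{\vP}\cap\mathrm{Ker}\,\cL$ such that, for all $\zeta\in Y$ and $s\in{\R}^k$,
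\be\label{II.8}
\cB(\vu_i,\vu_j)=\delta_{ij}\,y\ ,\qquad\cB(\vu_i,S_j\zeta)=\delta_{ij}\,\zeta\ ,
\ee
\be\label{II.9}
\Big\|\sum_js_j\vu_j\Big\|^2_{\vP}\le C\,[k+W(\vP)^2]\,|s|^2\ ,\qquad\|S_j\zeta\|^2_{\vP}\le C\,[k+W(\vP)^2]\,|\zeta|_\ast^2\ .
\ee
\hfill$\Box$
\end{Prop}

\noindent{\bf Proof of proposition~\ref{pr-quant}.} We work in one of the charts of lemma~\ref{lm-basis}, with vector $y_a$, and we fix a sign. The number $\eta<\min(\eta_0,1/2)$ will be chosen at the end, depending only on $g$ and $m$.

\medskip

\noindent{\it Choice of the discs.} For $\ep\le\eta/4$, the disc $\{|z|<\eta\}$ contains at least $C^{-1}\eta^2\ep^{-2}$ disjoint discs $B_{2\ep}(z_i)$. We keep those which contain no branch point and satisfy
\[
\int_{B_{2\ep}(z_i)}|\nabla\vn|^2\,dx^2\le\eta\ ,\qquad\int_{B_{2\ep}(z_i)}|\nabla\la|\,dx^2\le\eta\,\ep\ .
\]
By a) and (\ref{II.7}), at most $C\,W(\vP)/(\eta\ep)$ discs are discarded. We take
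\be\label{II.10}
\ep^{-2}=C_\eta\,[k+W(\vP)^2]\ ,
\ee
with $C_\eta$ large and depending only on $\eta$, $g$ and $m$. Then at least $J=3n^2k+2n$ discs remain.

\medskip

\noindent{\it Estimates on one of these discs.} Write $B_i=B_\ep(z_i)$ and $\la_i=\la(z_i)$. In the decomposition b) on $B_{2\ep}(z_i)$, the gradient of the harmonic part has $L^1$ norm at most $C\eta\ep$. It is therefore bounded by $C\eta/\ep$ on $B_i$, and
\be\label{II.11}
\|\la-\la_i\|_{L^\infty(B_i)}+\|\nabla\la\|_{L^2(B_i)}\le C\eta\ .
\ee
By the Poincar\'e inequality there is $z_i'\in B_i$ such that $\int_{B_i}|\vn-\vn(z_i')|^2dx^2\le C\eta\,\ep^2$. Let $\vec\nu_i$ be a unit vector normal to $\vP$ at $z_i'$. The projection onto a plane is a Lipschitz function of the plane, so
\be\label{II.12}
\ep^{-2}\int_{B_i}e^{-2\la}\,|\vec\nu_i\cdot\nabla\vP|^2\,dx^2\le C\eta\ .
\ee
Define $\ve_i$ by (\ref{II.6}). By (\ref{II.3}), (\ref{II.11}) and (\ref{II.12}) we have $\int|\mu_1(\ve_i)|^2\le C\eta$, and the second term of $\mu_2(\ve_i)$ has $L^1$ norm at most $C\eta$. The first term is
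\[
e^{2(\la_i-\la)}\ \ep^{-2}\ (\p_{\zb}\phi^\pm)^2\Big(\frac{z-z_i}\ep\Big)\ ,
\]
and on $B_i$ we have $|f\,e^{2(\la_i-\la)}-f(0)|\le C\eta\,\|q\|_\ast$. Thus (\ref{II.5}) holds with $\delta=C\eta$. Finally, the Christoffel symbols of $g_{\vP}$ are bounded by $C|\nabla\la|$ and $|\vec{\mathbb I}|^2dvol_{g_{\vP}}=|\nabla\vn|^2dx^2$, whence
\[
\|\ve_i\|^2_{\vP}\le C\ep^{-2}\Big[1+\int_{B_i}\left(|\nabla\la|^2+|\nabla\vn|^2\right)dx^2\Big]\le C\ep^{-2}\ .
\]

\noindent{\it Conclusion.} The supports being disjoint, $\|\sum c_i\ve_i\|^2_{\vP}\le C\ep^{-2}\sum c_i^2$. Lemma~\ref{lm-span} gives a subspace $E_a^\pm\subset V_{\vP}\cap\mathrm{Ker}\,\cL$ of dimension at least $3n^2k$ on which
\[
\big|\,\cB(\ve,\ve)\mp|\ve|^2y_a\big|_\ast\le C\eta\,|\ve|^2\ ,\qquad\|\ve\|_{\vP}\le C\ep^{-1}|\ve|\ .
\]
By lemma~\ref{lm-basis}, the $\ell^1$ norm in the basis $(y_a)$ is comparable to $|\cdot|_\ast$. We can therefore fix $\eta=\eta(g,m)$ so that lemma~\ref{lm-A1} applies, with $A=C\ep^{-1}$ and $R=C$. In view of (\ref{II.10}) it gives (\ref{II.8}) and (\ref{II.9}).\hfill$\Box$

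\section{Existence and size of the multiplier for immersions constrained in the Teichm\"uller space.}

\subsection{Proof of theorem~\ref{th-2} and theorem~\ref{th-1}.}

In the chart $Y$ write $\gamma(t)=t\,\cL\vw+t^2c(t)$. The function $c$ is continuous, with $2c(0)=\gamma''(0)$. It is $C^1$ for $t\ne0$, and
\[
t\,c'(t)=\frac{\gamma'(t)-\gamma'(0)}t-2\,c(t)\longrightarrow0\qquad\mbox{as }t\to0\ .
\]
Let $\vu$ and $S$ be given by proposition~\ref{pr-qual} for $y=c(0)-\cB(\vw,\vw)$. Since $\cL\vu=0$ and $\cL S=0$, the maps
\[
G_\pm(t,\zeta):=t^{-2}\left[T\big(t\,(\vw\pm\vu+S\zeta)\big)-t\,\cL\vw\right]
\]
extend smoothly to a neighborhood of $0$ in ${\R}\times Y$, and
\[
G_\pm(0,\zeta)=\cB(\vw\pm\vu+S\zeta,\vw\pm\vu+S\zeta)=c(0)\pm2\,\zeta+\cB(S\zeta,S\zeta)\ .
\]
By the implicit function theorem, for $(t,p)$ near $(0,c(0))$ the equation $G_\pm(t,\zeta)=p$ has a smooth solution $\zeta_\pm(t,p)$ with $\zeta_\pm(0,c(0))=0$. We set
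\[
\vw_\pm(t):=t\,\left[\vw\pm\vu+S\zeta_\pm(t,c(t))\right]\ .
\]
Then $T(\vw_\pm(t))=\gamma(t)$. Since $tc'(t)\to0$, these paths are $C^1$, with $\vw_\pm'(0)=\vw\pm\vu$. If $\gamma$ is smooth, so are $c$ and $\vw_\pm$. This proves theorem~\ref{th-2}.

\medskip

Assume that $\vP$ is critical within $N$, and let $\vw\in V$ satisfy $\cL\vw\in T_{\tau_0}N$. There is a $C^2$ curve in $N$ through $\tau_0$ with velocity $\cL\vw$, and theorem~\ref{th-2} gives $2\,dE(\vw)=dE(\vw_+'(0))+dE(\vw_-'(0))=0$. Hence
\be\label{III.1}
\cL\vw-\xi\ \longmapsto\ dE(\vw)\qquad\quad(\vw\in V\ ,\ \xi\in T_{\tau_0}N)
\ee
is a well defined linear form on a subspace of $Y$. Any linear extension to $Y$ is an element $q\in Q$ satisfying (\ref{I.1}). Conversely, a path as in definition~\ref{df-1} has $\cL\vw'(0)\in T_{\tau_0}N$, so (\ref{I.1}) implies that $\vP$ is critical.\hfill$\Box$

\subsection{Proof of theorem~\ref{th-3}.}

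By theorem~\ref{th-1}, $dW$ vanishes on $\mathrm{Ker}\,\cL$, and we may assume that the index is finite. Let $k:=\mathrm{Ind}_N(\vP)+1$. We claim that for $\vw\in V_{\vP}$ and $\xi\in T_{\tau_0}N$
\be\label{III.2}
|\cL\vw-\xi|_\ast\le1\quad\Longrightarrow\quad dW(\vw)\ge-\,C\,[k+W(\vP)^2]\ .
\ee
Applied to $\pm(\vw,\xi)$, this bounds the norm of the linear form (\ref{III.1}) by $C[k+W(\vP)^2]$. An extension with the same norm then satisfies (\ref{I.1}) and (\ref{I.2}), because $W(\vP)\ge4\pi$.

To prove the claim, take a smooth curve $\gamma$ in $N$ with $\gamma(0)=\tau_0$ and $\gamma'(0)=\xi$, and apply proposition~\ref{pr-quant} to $y=\xi-\cL\vw$. For $s\in{\R}^k$ and for a symmetric $k\times k$ matrix $Z=(\zeta_{ij})$ with entries in $Y$, put
\[
\vu_j(Z):=\vu_j+\sum_iS_i\zeta_{ij}\ ,\qquad\vec x(s,Z):=|s|^2\,\vw+\sum_js_j\,\vu_j(Z)\ ,
\]
\[
G(s,Z):=T(\vec x(s,Z))-\gamma(|s|^2)\ .
\]
Since $\vu_j(Z)\in\mathrm{Ker}\,\cL$, both $G$ and $\p_sG$ vanish at $s=0$, for every $Z$. Taylor's formula gives
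\[
G(s,Z)=\sum_{i,j}s_is_j\,R_{ij}(s,Z)\ ,\qquad R_{ij}(s,Z):=\int_0^1(1-t)\,(\p_{s_i}\p_{s_j}G)(ts,Z)\,dt\ .
\]
The matrix $R=(R_{ij})$ is symmetric and smooth near $(0,0)$, and by (\ref{II.8})
\[
R_{ij}(0,Z)=\cB(\vu_i(Z),\vu_j(Z))+\delta_{ij}\,(\cL\vw-\xi)=2\,\zeta_{ij}+O(|Z|^2)\ .
\]
The implicit function theorem gives a smooth map $Z(s)$ with $Z(0)=0$ and $R(s,Z(s))=0$. The family $\vec x(s):=\vec x(s,Z(s))$ then satisfies the constraint exactly:
\[
\tau(\vP+\vec x(s))=\gamma(|s|^2)\in N\ .
\]
We have $dW(\vec x(s))=|s|^2\,dW(\vw)$ and $\vec x(s)=\sum s_j\vu_j+O(|s|^2)$. Lemma~\ref{lm-W} and (\ref{II.9}) give
\[
W(\vP+\vec x(s))\le W(\vP)+|s|^2\left(dW(\vw)+C\,[k+W(\vP)^2]\right)+O(|s|^3)\ .
\]
If the coefficient of $|s|^2$ were negative we would have $\mathrm{Ind}_N(\vP)\ge k$, which is false. This proves (\ref{III.2}).\hfill$\Box$

\subsection{Proof of theorem~\ref{th-4} and corollary~\ref{co-1}.}

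\noindent{\it Uniformity of the Taylor expansions.} Fix $\bar\tau\in\TS$ and a bounded holomorphic chart $\kappa$ on the ball of center $\bar\tau$ and small radius $3r_0$ for the Teichm\"uller distance. We consider all $\vP\in\cC$ such that $W(\vP)\le\beta(\bar\tau)+2$ and such that $\tau_0=\tau(\vP)$ lies in the concentric ball of radius $r_0$. We denote by $C'$ and $c'$ positive constants which are uniform over these $\vP$.

At $\tau_0$ we use the chart $(d\kappa_{\tau_0})^{-1}\circ(\kappa-\kappa(\tau_0))$. The norm $|\cdot|_\ast$ at $\tau_0$ is uniformly comparable to the euclidean norm of the chart $\kappa$. The map $\cP$ is holomorphic and bounded by $C'$ on $\{\|\mu\|_\infty<\tanh r_0\}$. By the Cauchy estimates, its derivatives of order at most three are bounded by $C'$ on half of this ball. Moreover $\mu(\vu)$ is a fixed smooth function of $e^{-\la}\nabla(\vP+\vu)$. Hence the derivatives of $T$ of order at most three, measured with $\|\cdot\|_{\vP}$, are bounded by $C'$ on $\{\|\vu\|_{\vP}\le c'\}$.

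Given $y\in Y$ with $|y|_\ast=1$, let $\vu$ and $S$ be given by proposition~\ref{pr-quant} with $k=1$. Their norms are at most $C\,W(\vP)\le C'$.

\medskip

\noindent{\it The function $\beta$ is locally Lipschitz.} For $|t|,|\zeta|_\ast\le c'$ the map $G(t,\zeta):=t^{-2}\,T(t(\vu+S\zeta))$ satisfies
\be\label{III.3}
|G(t,0)-y|_\ast\le C'|t|\ ,\qquad\|\p_\zeta G(t,\zeta)-2\,\mathrm{Id}\|\le C'\,(|t|+|\zeta|_\ast)\ .
\ee
By the contraction principle there is a uniform $t_0>0$ such that, for $|t|\le t_0$, the equation $G(t,\zeta)=y$ has a solution with $|\zeta|_\ast\le C'|t|$. The map $\vP+t(\vu+S\zeta)$ belongs to $\cC$ and its class is $t^2y$, whatever the sign of $t$. We choose this sign so that $t\,dW(\vu)\le0$. Lemma~\ref{lm-W} then gives
\be\label{III.4}
\beta(t^2y)\le W(\vP)+t\,dW(\vu)+t\,dW(S\zeta)+C't^2\le W(\vP)+C'\,t^2\ .
\ee
Taking first $\tau_0=\bar\tau$, we see that $\beta\le\beta(\bar\tau)+1$ near $\bar\tau$. For every $\tau_0$ near $\bar\tau$ we may therefore let $W(\vP)$ tend to $\beta(\tau_0)$ in (\ref{III.4}). This gives $\beta(\tau_1)\le\beta(\tau_0)+C'|\kappa(\tau_1)-\kappa(\tau_0)|$ for all $\tau_0$ and $\tau_1$ close to $\bar\tau$.

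\medskip

\noindent{\it The Lipschitz constant.} Let $\tau_0=\bar\tau$. By (\ref{III.3}), $|T(t\vu)-t^2y|_\ast\le C'|t|^3$. With the same choice of sign, the previous step, lemma~\ref{lm-W} and (\ref{II.9}) give, for $|t|\le c'$,
\[
\beta(t^2y)\le W(\vP+t\vu)+C'|t|^3\le W(\vP)+C\,W(\vP)^2\,t^2+C'|t|^3\ .
\]
We let $W(\vP)\to\beta(\bar\tau)$ and then $t\to0$. The upper derivative of $\beta$ at $\bar\tau$ in any unit direction is thus at most $C\beta(\bar\tau)^2$. As $\bar\tau$ is arbitrary and $\beta$ is locally Lipschitz, along any $C^1$ curve $\gamma$ we have $|(\beta\circ\gamma)'|\le C\,(\beta\circ\gamma)^2\,|\gamma'|_\ast$ almost everywhere. Integration gives (\ref{I.3}).

By the Riemann Roch theorem, a Riemann surface of genus $g$ is a branched covering of the round sphere of degree at most $g+1$. For $\cC=\FS$ this gives $\beta\le4\pi(g+1)$, and the last assertion of theorem~\ref{th-4} follows.\hfill$\Box$

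\medskip

\noindent{\bf Proof of corollary~\ref{co-1}.} With $\tau_0=\tau(\vP)$ we have $W(\vP)=\beta(\tau_0)=\min_N\beta$. Let $\xi\in{\mathcal K}$, let $\tau_j=t_j\xi+o(t_j)\in N$ with $t_j\downarrow0$, and let $\vw\in V_{\vP}$. Put $C_1:=C\,W(\vP)^2$, with the constant of (\ref{I.3}). Then
\[
W(\vP+t_j\vw)\ge\beta(T(t_j\vw))\ge\beta(\tau_j)-C_1\,t_j\,|\cL\vw-\xi|_\ast-o(t_j)\ ,
\]
and so $dW(\vw)\ge-C_1|\cL\vw-\xi|_\ast$. It follows that
\[
p(y):=\inf\left\{dW(\vw)+C_1\,|y-\cL\vw+\xi|_\ast\ ;\ \vw\in V_{\vP}\ ,\ \xi\in{\mathcal K}\right\}
\]
satisfies $|p(y)|\le C_1|y|_\ast$. This function is sublinear, so it dominates some linear form $q\in Q$, and $\|q\|_\ast\le C_1$. The inequality $p(\cL\vw)\le dW(\vw)$, applied to $\pm\vw$, gives $\langle q,\cL\vw\rangle=dW(\vw)$. The inequality $p(-\xi)\le0$ gives $\langle q,\xi\rangle\ge0$. Finally, if $\cC=\FS$ then $W(\vP)\le4\pi(g+1)$.\hfill$\Box$

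\subsection{Optimality of the assumptions and of the Lipschitz regularity.}\label{ss-opt}

For $g=1$ we identify the class of ${\C}/({\mathbb Z}+(a+ib){\mathbb Z})$ with the point $(a,b)$, $b>0$.

\medskip

\noindent{\it Theorem~\ref{th-1} fails for $N$ of class $C^{1,1}$.} Let $\vP$ be the torus of revolution in ${\R}^3$ obtained by stereographic projection of the product torus of $S^3$ of class $(0,b_0)$, with $b_0>1$. As a surface of constant mean curvature in $S^3$ it solves the constrained Willmore equation \cite{BPP}, so $dW=0$ on $\mathrm{Ker}\,\cL$. On the other hand $dW\ne0$, since the product tori have energy $\pi^2(b+1/b)$. In the flat coordinate $\pi_{\vn}(\vP_{zz})$ is real, so by (\ref{II.4}) the range of $\cL$ is tangent to the line $\{a=0\}$ of rectangular classes.

Let $N$ be the $C^{1,1}$ curve $a=(b-b_0)^2\sin\log|b-b_0|$, which is tangent to this line at $(0,b_0)$. Along a $C^1$ path issued from $\vP$, the quotient $a(t)/t^2$ has a limit, because $a\circ T$ is smooth with zero differential at $0$. If the classes stay in $N$ and $b'(0)\ne0$, then $\sin\log|b(t)-b_0|$ has a limit, which is absurd. Thus the velocity of the path lies in $\mathrm{Ker}\,\cL$, and $\vP$ is critical for $W$ within $N$. But (\ref{I.1}) would force $dW=0$.

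\medskip

\noindent{\it Theorem~\ref{th-1} fails for $m=2$.} Let $\Sigma$ be the curve $v^3+p_4(u)\,v+p_6(u)=0$, where $p_4$ and $p_6$ are polynomials of degrees 4 and 6 such that $4p_4^3+27p_6^2$ has twelve simple roots. Let $\vP=u:\Sigma\to S^2$, and let $V$ consist of the smooth maps into ${\R}^3$ which are constant near the twelve branch points $b_j$. The curve $\Sigma$ is a canonical curve of genus 4 on a quadric cone. Therefore $\vP^\ast TS^2$ is its canonical bundle and, up to M\"obius transformations, $\vP$ is its only holomorphic map of degree 3 onto $S^2$ (see \cite{Ha}, IV.5).

If $\tau(\vP_{\vw})=\tau_0$, the set of critical values $\vP_{\vw}(b_j)$ is then a M\"obius image of the set of the $\vP(b_j)$. The cross ratios of the $\vP_{\vw}(b_j)$ are thus constant along continuous paths within $N=\{\tau_0\}$. Their real and imaginary parts are energies for which $\vP$ is critical.

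Let $\vec\xi$ be a holomorphic section of $\vP^\ast TS^2$, and take $\vw\in V$ with $\vw(b_j)=\vec\xi(b_j)$ for all $j$. Then $P\vw-\vec\xi=d\vP(X)$ for a bounded vector field $X$ which is smooth away from the $b_j$, and $\mu_1(\vw)=X_{\zb}$ there. By Stokes' theorem $\cL\vw=0$. If (\ref{I.1}) held for all the energies above, the vectors $\vec\xi(b_j)$ would be the values of a holomorphic vector field of $S^2$. These fields form a space of complex dimension 3. But the sections $\vec\xi$ form a space of dimension 4, and they are determined by their values at the $b_j$ since the bundle has degree $6<12$. This is a contradiction.

\medskip

\noindent{\it The function $\beta$ has corners.} For smooth tori in any codimension, the conformal area estimates of Li and Yau \cite{LY} and of Montiel and Ros \cite{MR} give $\beta(a,1)\ge4\pi^2/(2-|a|+a^2)$ for $|a|\le1/2$. The Clifford torus gives $\beta(0,1)=2\pi^2$. Hence $\beta$ is not differentiable at the square class, and Lipschitz cannot be replaced by $C^1$ in theorem~\ref{th-4}.

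\appendix
\section{Appendix}

The first lemma is linear algebra. The dimension count in its proof is familiar from the theory of higher rank numerical ranges, see \cite{LP}.

\begin{Lma}\label{lm-A1}
Let $Y$ be a real vector space with basis $y_1,\dots,y_n$, and let $|\cdot|_1$ be the $\ell^1$ norm in this basis. Let $V_0$ be a real vector space with a seminorm $\|\cdot\|$, let $\cB:V_0\times V_0\to Y$ be symmetric bilinear, and let $k\ge1$, $A>0$. Assume that for each $a$ and each sign there is a euclidean subspace $(E_a^\pm,|\cdot|)$ of $V_0$, of dimension at least $3n^2k$, on which
\[
\big|\,\cB(\ve,\ve)\mp|\ve|^2y_a\big|_1\le\frac{|\ve|^2}{8n}\ ,\qquad\|\ve\|\le A\,|\ve|\ .
\]
Let $R>0$ and $|y|_1\le R$. Then there are $\vu_1,\dots,\vu_k\in V_0$ and linear maps $S_1,\dots,S_k:Y\to V_0$ satisfying (\ref{II.8}) and
\[
\Big\|\sum_js_j\vu_j\Big\|\le5\,n\,A\,R^{1/2}\,|s|\ ,\qquad\|S_j\zeta\|\le2\,A\,R^{-1/2}\,|\zeta|_1\ .
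\]
\end{Lma}

\noindent{\bf Proof of lemma~\ref{lm-A1}.} By scaling we may assume that $R=1$. We choose successively $2nk$ unit vectors $\ve^{\,\pm}_{ja}\in E_a^\pm$, $j=1,\dots,k$. Each is required to be $\cB$-orthogonal to all the previous ones, and orthogonal in $E_a^\pm$ to the previous ones having the same $a$ and the same sign. This is possible, since the number of linear conditions is less than $2n^2k+k\le3n^2k$.

Fix $j$. The matrix with columns $\cB(\ve^{\,\pm}_{ja},\ve^{\,\pm}_{ja})$, $a=1,\dots,n$, has the form $\pm I+D^\pm$, where $D^\pm$ has norm at most $1/(8n)$ on $\ell^1$. With ${\bf 1}=(1,\dots,1)$, the vector
\[
c:=(I+D^+)^{-1}\left[y-3\,(D^++D^-){\bf 1}\right]
\]
satisfies $|c|_1\le\frac87(1+\frac34)=2$. We define
\[
\vu_j:=\sum_a\left[\sqrt{3+c_a}\ \ve^{\,+}_{ja}+\sqrt3\ \ve^{\,-}_{ja}\right]\ ,\qquad S_j\zeta:=\sum_a\frac{[(I+D^+)^{-1}\zeta]_a}{\sqrt{3+c_a}}\ \ve^{\,+}_{ja}\ .
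\]
Then $\cB(\vu_j,\vu_j)=(I+D^+)(3\cdot{\bf 1}+c)+3\,(-I+D^-){\bf 1}=y$ and $\cB(\vu_j,S_j\zeta)=\zeta$. The products with $i\ne j$ vanish by construction. The vector $\sum s_j\vu_j$ is a sum of $2n$ vectors, one in each $E_a^\pm$, of euclidean norm at most $\sqrt5\,|s|$. This gives the first bound, and the second one follows from $3+c_a\ge1$.\hfill$\Box$

\medskip

The second lemma is proved by the truncation argument of Boccardo and Gallou\"et \cite{BG}. Finer estimates on degenerating surfaces can be found in \cite{LR}.

\begin{Lma}\label{lm-A2}
Let $\al\in W^{1,1}(\Sigma)$ be such that $\Delta_h\al\ dvol_h$ is a measure of total mass at most $A>0$. In any complex chart onto $D^2$ one has $\int_{D^2}|\nabla\al|\,dx^2\le C\,A$, with a universal constant.
\end{Lma}

\noindent{\bf Proof of lemma~\ref{lm-A2}.} The heat flow does not increase the mass of the Laplacian, and the left-hand side is lower semicontinuous in $L^1$. We may thus assume that $\al$ is smooth and, after adding a constant, that $0$ is a median of $\al$ on $D^2$. For $s>0$ let $\al_s:=\max(-s,\min(s,\al))$. Multiplying $\Delta_h\al$ by $\al_s$ and using the conformal invariance of the Dirichlet integral, we get
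\[
\int_{D^2}|\nabla\al_s|^2\,dx^2\le\int_\Sigma\langle d\al,d\al_s\rangle_h\,dvol_h\le A\,s\ .
\]
Since $0$ is also a median of $\al_s$, the Sobolev Poincar\'e inequality gives $\int_{D^2}|\al_s|^4\le CA^2s^2$. The set $\{|\al|\ge s\}\cap D^2$ therefore has measure at most $CA^2/s^2$. By the Cauchy Schwarz inequality, the integral of $|\nabla\al|$ over $\{|\al|<A\}\cap D^2$ is at most $\sqrt\pi A$, and its integral over $\{2^jA\le|\al|<2^{j+1}A\}\cap D^2$ is at most $C\,2^{-j/2}A$. We sum over $j\ge0$.\hfill$\Box$

\end{document}
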